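\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[totalwidth=15.75cm,totalheight=22.275cm]{geometry}
\usepackage{hyperref}
\usepackage{epigraph}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[thm]{Question}

\newcommand{\eps}{\varepsilon}
\renewcommand{\theta}{\vartheta}
\renewcommand{\phi}{\varphi}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\An}{\mathcal{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ch}{\hat{\C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}

\title{Singular sets, wandering domains and Baker domains}
\author{Claude}
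\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a converse to the no wandering domains theorem: every infinite closed subset of the plane is the singular set of an entire function with a wandering domain. We also determine, up to quasiconformal homeomorphisms of the plane, which sets are singular sets of entire functions, and of meromorphic functions, with an invariant Baker domain. In the meromorphic case the answer involves a new obstruction. The first result rests on an approximation theorem of Runge type in which the singular set of the approximating function is prescribed exactly.
\end{abstract}

\maketitle

\epigraph{Hold Infinity in the palm of your hand\\ And Eternity in an hour}{William Blake}

\section{Introduction}

Let $f$ be a rational function of degree at least $2$, or a transcendental meromorphic function (possibly entire). Its \emph{Fatou set} is the largest open set on which the iterates are defined and form a normal family. A component of this set is a \emph{wandering domain} if it is not eventually periodic. For rational maps, Sullivan~\cite{Sul} proved that there are no such components, and the periodic ones are governed by the orbits of the finitely many critical values.

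A transcendental function may have wandering domains. It may also have \emph{invariant Baker domains}, that is, invariant components in which the iterates tend to $\infty$. The role of the critical values is now played by the \emph{singular set} $S(f)$, the closure in $\C$ of the set of finite critical and asymptotic values. If $S(f)$ is finite, then there are no wandering domains~\cite{EL92,GK,BKL}. If $S(f)$ is bounded, then there is no Fatou component in which the iterates tend to $\infty$~\cite{EL92,RS99}.

In his survey~\cite[Section~4]{Ber93}, Bergweiler asked in several ways what else connects these two kinds of components with the singular values. Relations with the \emph{forward orbits} of singular values were found in~\cite{Ber95,MR,BFJK,Ye}. In the opposite direction, Rempe~\cite{Rem} constructed a meromorphic function with a Baker domain whose singular values are all super-attracting periodic points. Here we ask how far the two theorems above, which make no assumption on the dynamics, can be extended.

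\begin{question}
Which closed sets occur as the singular set of a function with a wandering domain? Which occur for a function with an invariant Baker domain?
\end{question}

Bishop~\cite{Bis15} showed that an entire function with a wandering domain can have a bounded singular set; see also~\cite{MS}. In these constructions the critical values are placed where the dynamics needs them. This leaves open the possibility that Sullivan's theorem holds whenever $S(f)$ is sufficiently thin, for example a very rapidly convergent sequence. The recent proofs that wandering domains cannot have bounded orbits~\cite{Ye,PRW,DPU} show that parts of the theorem do survive for infinite singular sets. Our main result says that, nevertheless, no condition on the singular set other than finiteness excludes wandering domains.

\begin{thm}[Converse to the no wandering domains theorem]\label{thm:wandering}
A closed set $S\subset\C$ is the singular set of a transcendental entire function with a wandering domain if and only if $S$ is infinite. The iterates can be required to tend to $\infty$ in the wandering domain if and only if $S$ is unbounded.
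\end{thm}

Baker domains impose stronger restrictions. Bargmann~\cite{Bar} proved that, if an entire function has an invariant Baker domain, then its singular set $S$ satisfies, for some $C>1$,
\begin{equation}\label{eqn:annuli}
 S\cap\{r\le |z|\le Cr\}\neq\emptyset\qquad\text{for all sufficiently large } r.
\end{equation}
Rippon and Stallard~\cite{RS06} extended this to functions with finitely many poles, and showed that it fails for general meromorphic functions. We find that the correct condition in that case is that, for some $C>1$,
\begin{equation}\label{eqn:pairs}
 \#\bigl(S\cap\{r\le |z|\le Cr\}\bigr)\geq 2\qquad\text{for arbitrarily large } r.
\end{equation}

\begin{thm}[Singular sets of functions with Baker domains]\label{thm:baker}
Let $S\subset\C$ be closed.
\begin{enumerate}[(a)]
\item There are a quasiconformal homeomorphism $\psi\colon\C\to\C$ and a transcendental entire function $f$ with an invariant Baker domain such that $S(f)=\psi(S)$ if and only if $S$ satisfies~\eqref{eqn:annuli}.
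\item The same statement holds with ``meromorphic'' in place of ``entire'' and~\eqref{eqn:pairs} in place of~\eqref{eqn:annuli}.
\end{enumerate}
\end{thm}

The necessity of~\eqref{eqn:pairs} is a special case of the following result.

\begin{thm}[Sparse singular sets]\label{thm:obstruction}
Let $f$ be a transcendental meromorphic function. Suppose that there are $c>0$ and increasing radii $r_n$ with $r_{n+1}/r_n\to\infty$ such that every point of $S(f)$ of sufficiently large modulus lies on one of the circles $\{|z|=r_n\}$, and distinct points of $S(f)$ on this circle are at least $cr_n$ apart. Then $f$ has no invariant Baker domain.
\end{thm}

The set $\{\pm n!\colon n\geq 1\}$ satisfies both~\eqref{eqn:pairs} and this hypothesis. So the map $\psi$ cannot be omitted from Theorem~\ref{thm:baker}(b). We do not know whether it can be omitted from (a).

To prove Theorem~\ref{thm:wandering} we follow the method of Eremenko and Lyubich~\cite{EL87}, who built wandering domains by successive approximation. Runge's theorem gives no control over singular values, so we develop a substitute. Call a function on a simply connected domain \emph{basic} (for $S$) if it is either a constant belonging to $S$, or a holomorphic universal covering of a component of $\C\setminus S$.

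\begin{thm}[Approximation with prescribed singular set]\label{thm:runge}
Let $S\subset\C$ be a closed set with at least two points. Let $(W_j)_{j=0}^\infty$ be pairwise disjoint bounded simply connected domains, only finitely many of which meet any compact set. For each $j$, let $g_j\colon W_j\to\C$ be basic, let $K_j\subset W_j$ be compact, and let $\eps_j>0$. Then there is a transcendental entire function $f$ with $S(f)=S$ such that $|f-g_j|<\eps_j$ on $K_j$ for all $j$.
\end{thm}

The closest earlier results use Bishop's quasiconformal folding. They give functions with finitely many singular values and prescribed tracts~\cite{Bis15,Bis17}, postsingular dynamics prescribed up to a small perturbation~\cite{BL19}, and versions of Runge's theorem that locate the critical points and values~\cite{BL24}. We do not use folding. Instead we compose many polynomials, each having its critical values in the preimage of $S$ under the previous ones, as in the proof of Belyi's theorem~\cite{Bel}. Our use of lemniscates is similar to that in~\cite{LY}. The Baker domains in Theorem~\ref{thm:baker} are derived from rotation domains, an idea that goes back to Herman~\cite{Her85}. In the meromorphic case we combine it with the surgery of~\cite{Rem}.

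\subsection*{Notation}
We write $D(z,r)$ for the open disc with centre $z$ and radius $r$, and $\D=D(0,1)$. An \emph{analytic disc} is a bounded Jordan domain with analytic boundary. Convergence of functions is locally uniform unless stated otherwise. Closed sets $A_k\subset\C$ \emph{converge} to $A$ if $A_k\cup\{\infty\}\to A\cup\{\infty\}$ in the Hausdorff metric of the Riemann sphere $\Ch$. We refer to~\cite{AIM} for standard facts on quasiconformal maps.

\section{Polynomial approximation}\label{sec:poly}

For a closed set $X\subset\C$, let $\PP(X)$ denote the set of non-constant polynomials whose finite critical values all belong to $X$. By the chain rule,
\begin{equation}\label{eqn:compose}
 p\in\PP(X),\quad q\in\PP(p^{-1}(X))\quad\Longrightarrow\quad p\circ q\in\PP(X).
\end{equation}
We say that $X$ is \emph{$\delta$-dense beyond $r$} if $\dist(z,X)\leq\delta|z|$ whenever $|z|\geq r$. It is \emph{thick} if for every $\delta>0$ this holds for some $r$. The preimage of a thick set under a non-constant polynomial $p$ is thick, because $zp'(z)/p(z)\to\deg p$ as $z\to\infty$.

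We use two standard facts.
\begin{enumerate}[(F1)]
\item\label{f:move} If $h$ is a polynomial with distinct critical values $v_1,\dots,v_m$, and $v_i^k\to v_i$ as $k\to\infty$, then for large $k$ there are polynomials $h_k\to h$ with critical values $v_1^k,\dots,v_m^k$. Indeed, take quasiconformal maps $\phi_k\to\operatorname{id}$ with $\phi_k(v_i)=v_i^k$ and dilatation tending to $1$. Then put $h_k=\phi_k\circ h\circ\psi_k^{-1}$, where $\psi_k$ fixes $0$ and $1$ and has the same Beltrami coefficient as $\phi_k\circ h$.
\item\label{f:hejhal} (Hejhal~\cite{Hej}.) Let $A_k\to A$, where $\#A\geq2$. Let $\pi_k$ be universal coverings of components of $\C\setminus A_k$, defined on a fixed analytic disc, and suppose that $\pi_k(\zeta)\to w\in\C\setminus A$ for some $\zeta$. Then a subsequence converges to a universal covering of the component of $\C\setminus A$ containing $w$.
\end{enumerate}

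The key observation is that a fixed amount of density can be amplified indefinitely, while the function changes little near the origin.

\begin{prop}[Amplifying density]\label{prop:amplify}
There is $\delta_0\in(0,1/2)$ with the following property. If $X$ is $\delta_0$-dense beyond $1$, then for every $k\geq1$ there is $Q_k\in\PP(X)$ such that $Q_k^{-1}(X)$ is $2^{-k}$-dense beyond $2$, and $|Q_k(z)-z|\leq 1/8$ for $|z|\leq1/2$.
\end{prop}
\begin{proof}
Suppose that $X$ is $\delta$-dense beyond $1$, with $\delta$ small. We first find $Q\in\PP(X)$ such that
\begin{equation}\label{eqn:onestep}
\begin{gathered}
 |Q(z)-z|=O(\sqrt\delta)\ \text{ for } |z|\leq 3/4,\quad\text{and}\\
 Q^{-1}(X)\text{ is $(\delta/2)$-dense beyond } 1+3\delta^{1/4}.
\end{gathered}
\end{equation}
All implied constants are absolute. Put $m=\lceil\delta^{-1/2}\rceil$ and
\[ T(z)=z+\frac{z-z^{m+1}}{m}. \]
The critical points of $T$ are the $m$-th roots of unity, and $T$ fixes them. For each such root $\omega$, choose $x_\omega\in X$ with $|x_\omega-\omega|\leq\delta$. Set
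\[ \phi(z)=z+(x_\omega-\omega)(1-m|z-\omega|) \]
on the pairwise disjoint discs $D(\omega,1/m)$, and $\phi(z)=z$ elsewhere. Then $\phi$ is quasiconformal, with Beltrami coefficient $O(\sqrt\delta)$. Let $\psi$ be the quasiconformal map fixing $0$ and $1$ for which $Q=\phi\circ T\circ\psi^{-1}$ is a polynomial. Its critical values are the points $x_\omega$, so $Q\in\PP(X)$.

By holomorphic dependence on the Beltrami coefficient and the Schwarz lemma, $\psi$ and $\psi^{-1}$ move points of $D(0,3)$ by $O(\sqrt\delta)$. As $|T(z)-z|\leq2/m$ on $\D$, the first claim in~\eqref{eqn:onestep} follows.

For $|z|\geq1+\delta^{1/4}$ and small $\delta$ we have $|z|^m\geq m^2$, and hence
\[ |T(z)|\geq4\qquad\text{and}\qquad \Bigl|\frac{zT'(z)}{mT(z)}-1\Bigr|\leq\frac14. \]
Let $|z|\geq1+2\delta^{1/4}$, and choose $x\in X$ with $|x-T(z)|\leq\delta|T(z)|$. In logarithmic coordinates, $T$ maps the disc of radius $4\delta/m$ about $\log z$ over the disc of radius $2\delta$ about $\log T(z)$. So there is $z'$ with $T(z')=x$ and $|z'-z|\leq5\delta^{3/2}|z|$. Since $\phi(x)=x$, we have $\psi(z')\in Q^{-1}(X)$. The map $\psi$ is $\frac43$-quasiconformal and fixes $0$, so quasisymmetry gives
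\[ \frac{|\psi(z')-\psi(z)|}{|\psi(z)|}=O\bigl((\delta^{3/2})^{3/4}\bigr)=O(\delta^{9/8}). \]
This is less than $\delta/2$ for small $\delta$. Every point of modulus at least $1+3\delta^{1/4}$ is of the form $\psi(z)$ with $z$ as above, so~\eqref{eqn:onestep} is proved.

Now let $\delta_k=2^{-k}\delta_0$, $r_0=1$ and $r_{k+1}=(1+3\delta_k^{1/4})r_k$. For small $\delta_0$, all $r_k$ are less than $2$. Start with $Q_0=\operatorname{id}$. If $Q_k^{-1}(X)$ is $\delta_k$-dense beyond $r_k$, apply~\eqref{eqn:onestep}, rescaled by $r_k$, to this set, and let $Q_{k+1}=Q_k\circ Q$. By~\eqref{eqn:compose}, $Q_k\in\PP(X)$ for all $k$. The total displacement of a point with $|z|\leq1/2$ is $O(\sum_k\sqrt{\delta_k})$, which is at most $1/8$ for small $\delta_0$.
\end{proof}

The next statement is a version of Koebe's square root method.

\begin{prop}[Coverings as limits of proper maps]\label{prop:koebe}
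Let $A\supset\C\setminus\D$ be closed, and let $\chi\colon\D\to\D$ be a universal covering of a component of $\C\setminus A$. Then $\chi$ is a limit of proper holomorphic maps $\D\to\D$ whose critical values belong to $A$.
\end{prop}
\begin{proof}
We may assume that $\chi(0)=0$ and $A\cap\D\neq\emptyset$. Let $B_0=\operatorname{id}$. Given $B_n$, let $a_n\in\D$ be a point of $B_n^{-1}(A)$ of least modulus. Let $\beta_n\colon\D\to\D$ be a Blaschke product of degree two with $\beta_n(0)=0$ and critical value $a_n$, and put $B_{n+1}=B_n\circ\beta_n$. The critical values of each $B_n$ lie in $A$. So $\chi=B_n\circ\chi_n$, where $\chi_n$ is a universal covering of a component of $\D\setminus B_n^{-1}(A)$ with $\chi_n(0)=0$. By the Schwarz lemma,
\[ 0<|\chi'(0)|\leq|B_n'(0)|=\prod_{k<n}\frac{2\sqrt{|a_k|}}{1+|a_k|}, \]
and hence $|a_n|\to1$. As $\chi_n$ has an inverse branch on $D(0,|a_n|)$ fixing $0$, we have $|\chi_n'(0)|\geq|a_n|$. Along a subsequence, $\chi_n$ therefore tends to a rotation $\rho$, and $B_n\circ\rho\to\chi$.
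\end{proof}

\begin{prop}[Combining proper maps]\label{prop:combine}
Let $D_0,\dots,D_r$ be analytic discs with pairwise disjoint closures, and let $B_j\colon D_j\to\D$ be proper and holomorphic. Let $\Lambda$ be a closed set containing $\C\setminus\D$ and the critical values of all $B_j$. Then, for every $\eps>0$ and every neighbourhood $N$ of $K=\bigcup_j\overline{D_j}$, there is $h\in\PP(\Lambda)$ such that $|h-B_j|<\eps$ on each $D_j$ and $|h|>1$ outside $N$.
\end{prop}
\begin{proof}
After shrinking $N$, the $B_j$ extend by reflection to a holomorphic function $B$ on $N$, with $|B|>1$ on $N\setminus K$ and with no additional critical points. By Hilbert's lemniscate theorem~\cite[Theorem~5.5.8]{Ran}, there is a polynomial $\omega$ with
\[ \max_K|\omega|<1<\inf_{\C\setminus N}|\omega|. \]
Replacing $\omega$ by a high power of itself times a fixed polynomial, we may assume that $\omega$ vanishes at the critical points of $B$. Multiplying by a constant close to $1$, we may also assume that $\omega'\neq0$ where $|\omega|=1$.

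By Runge's theorem with interpolation, there is a polynomial $u$, arbitrarily close to $B$ near $\{|\omega|\leq1\}$, such that $u-B$ vanishes to high order at the critical points of $B$. Then $u$ and $B$ have the same critical points in this set, with the same multiplicities and values. Fix $\eta\in(0,1)$ such that $|u|>1+\eta$ and $\omega'\neq0$ on $\{1-\eta\leq|\omega|\leq1+\eta\}$. We claim that
\[ h=u+\omega^n \]
has the required properties for large $n$. On $\{|\omega|\geq1+\eta\}$, and likewise outside $N$, we have $|h|>1$, since $|u|$ is bounded there by a constant times a fixed power of $|\omega|$. On $\{|\omega|\leq1-\eta\}$, Rouch\'e's theorem shows that $h$ has the same critical points as $u$, and it takes the same values at them. At any remaining critical point of $h$,
\[ \omega^n=-\frac{u'\omega}{n\omega'}=O(1/n), \]
so $|h|>1$ there as well. Thus $h\in\PP(\Lambda)$. Finally, $h\to u$ uniformly on $K$.
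\end{proof}

Let $X$ be thick. A function on an analytic disc is \emph{$X$-admissible} if it is either a constant belonging to $X$, or a universal covering of a component of $\C\setminus A$, where $A\subset X$ is closed and $X\setminus A$ is bounded.

\begin{prop}[Approximation of admissible functions]\label{prop:admissible}
Let $X$ be thick, let $D_0,\dots,D_r$ be analytic discs with pairwise disjoint closures, and let $g_j\colon D_j\to\C$ be $X$-admissible. Then there are $p_n\in\PP(X)$ such that $p_n\to g_j$ on each $D_j$, and $\dist(z,p_n^{-1}(X))\to0$ for all $z\notin\bigcup_j D_j$.
\end{prop}
\begin{proof}
Let $A_j$ be the set associated with $g_j$, where $A_j=X$ if $g_j$ is constant, and fix $\zeta_j\in D_j$. After rescaling the range, we may assume that $|g_j(\zeta_j)|<1/4$, and that $A=X\setminus D(0,1/4)$ is $\delta_0$-dense beyond $1$ and contained in every $A_j$. Let $Q_k\in\PP(A)$ be given by Proposition~\ref{prop:amplify}.

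By Rouch\'e's theorem, $Q_k(w_{j,k})=g_j(\zeta_j)$ for some $w_{j,k}\in D(0,3/8)$. We can write
\[ g_j=Q_k\circ\chi_{j,k},\qquad \chi_{j,k}(\zeta_j)=w_{j,k}. \]
Here $\chi_{j,k}$ is constant if $g_j$ is. Otherwise it is a universal covering of a component of $\C\setminus Q_k^{-1}(A_j)$, since $Q_k$ is a covering over $\C\setminus A_j$. Pass to a subsequence along which $Q_k$ converges on $D(0,1/2)$ and
\[ w_{j,k}\to w_j,\qquad Q_k^{-1}(A_j)\to\Lambda_j,\qquad Q_k^{-1}(X)\to\Lambda. \]
Then $\{|z|\geq2\}\subset\Lambda_j\subset\Lambda$. We claim that, for a further subsequence, $\chi_{j,k}$ tends to a function $\chi_j$ such that
\begin{enumerate}[(i)]
\item\label{item:proper} $\chi_j$ is a limit of proper maps $D_j\to D(0,2)$ with critical values in $\Lambda$;
\item\label{item:equi} the $Q_k$ are locally uniformly bounded on a neighbourhood of $\chi_j(D_j)$.
\end{enumerate}
If $g_j$ is constant, then $\chi_j\equiv w_j\in\Lambda$ and~\ref{item:equi} is clear. For~\ref{item:proper}, compose high powers of a Riemann map $D_j\to\D$ with a conformal map $\D\to D(0,2)$ taking $0$ to $w_j$. If $g_j$ is not constant, then $w_j\notin\Lambda_j$, because $g_j(\zeta_j)\notin A_j$ and $Q_k$ converges near $w_j$. By~\ref{f:hejhal}, we may take $\chi_j$ to be a universal covering of a component of $\C\setminus\Lambda_j$. Now~\ref{item:proper} follows from Proposition~\ref{prop:koebe}, and~\ref{item:equi} from Montel's theorem.

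Fix compact sets $K_j\subset D_j$ and a neighbourhood $N$ of $\bigcup_j\overline{D_j}$. By~\ref{item:proper} and Proposition~\ref{prop:combine}, rescaled, there is $h\in\PP(\Lambda)$ that is as close as we wish to $\chi_j$ on each $K_j$ and satisfies $h(\C\setminus N)\subset\Lambda$. By~\ref{f:move}, there are $h_k\in\PP(Q_k^{-1}(X))$ with $h_k\to h$. Then $Q_k\circ h_k\in\PP(X)$, and by~\ref{item:equi} this polynomial is close to $Q_k\circ\chi_{j,k}=g_j$ on $K_j$ for all large $k$. By Hurwitz's theorem, each $z\notin N$ is a limit of points $z_k$ with $h_k(z_k)\in Q_k^{-1}(X)$. A diagonal argument, in which $K_j$ exhausts $D_j$ and $N$ shrinks, completes the proof.
\end{proof}

\section{Proof of Theorems~\ref{thm:wandering} and~\ref{thm:runge}}

We first recall why limits do not create new singular values.

\begin{prop}\label{prop:closed}
Let $S$ be closed, and let $f_n$ and $f$ be non-constant entire functions with $S(f_n)\subset S$ and $f_n\to f$. Then $S(f)\subset S$.
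\end{prop}
\begin{proof}
Let $N$ be a round disc disjoint from $S$, let $f(z)\in N$, and choose $z'$ with $f(z')\notin\overline N$. For large $n$, the branch of $f_n^{-1}$ on $N$ that takes $f_n(z)$ to $z$ is univalent and omits $z'$. By Koebe's theorems, a subsequence converges to a branch of $f^{-1}$ on $N$ taking $f(z)$ to $z$. So $f$ maps every component of $f^{-1}(N)$ conformally onto $N$.
\end{proof}

Fix a closed set $S$ with at least two points, and an affine map $\alpha$ with $\alpha(\pm1)\in S$. The function
\[ E_0(z)=\alpha(\cos(\pi\cos z)) \]
is surjective, and $S(E_0)=\{\alpha(\pm1)\}$. The set $E_0^{-1}(S)$ contains all points $2\pi k+iy$ with $k\in\Z$ and $\cosh y\in\Z$, so it is thick. Put
\[ \EE=\{E_0\circ p\colon p\in\PP(E_0^{-1}(S))\}. \]
If $E\in\EE$ and $X=E^{-1}(S)$, then $E$ is surjective, $S(E)\subset S$, the set $X$ is thick, and $E\circ p\in\EE$ for all $p\in\PP(X)$.

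A \emph{model} on an analytic disc is a function $E\circ\pi$, where $E\in\EE$ and $\pi$ is $E^{-1}(S)$-admissible. A basic function has such a representation for \emph{every} $E\in\EE$, because $E$ is surjective and is a covering over $\C\setminus S$.

The following takes the place of Runge's theorem. It is essential that $\Delta$ is fixed before the accuracy of the approximation is chosen.

\begin{prop}[Extending models]\label{prop:extend}
Let $D_0,\dots,D_r$ be analytic discs whose closures are pairwise disjoint and contained in an analytic disc $\Delta$. Let $G$ be a model on $D_0$ and basic on each of $D_1,\dots,D_r$. Then there are models on $\Delta$ that converge to $G$ on $\bigcup_jD_j$.
\end{prop}
\begin{proof}
There is a single $E\in\EE$ such that $G=E\circ g_j$ on each $D_j$, where $g_j$ is admissible for $X=E^{-1}(S)$. Let $p_n$ be as in Proposition~\ref{prop:admissible}. Then $E_n=E\circ p_n\in\EE$ tends to $G$, and the sets $A_n=E_n^{-1}(S)\setminus\Delta$ converge to $\C\setminus\Delta$. Let $\pi_n\colon\Delta\to\C$ be the universal covering of the component of $\C\setminus A_n$ containing $\Delta$ that fixes a given point of $\Delta$ with positive derivative. By~\ref{f:hejhal}, $\pi_n\to\operatorname{id}$. So the models $E_n\circ\pi_n$ tend to $G$.
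\end{proof}

Fix a sequence $(t_n)$ in $S$ that has every point of $S$ as a subsequential limit.

\begin{prop}[Limits of models]\label{prop:limit}
Let $F_n$ be models on increasing analytic discs that exhaust $\C$, and let $F_n\to f$. Suppose that there are points $c_n\to\infty$ with
\begin{equation}\label{eqn:flat}
 |f(c_n)-t_n|<1/n\qquad\text{and}\qquad |c_nf'(c_n)|<1/n.
\end{equation}
Then $f$ is a transcendental entire function with $S(f)=S$.
\end{prop}
\begin{proof}
The function has two different finite limits along sequences tending to $\infty$, so it is transcendental. By Proposition~\ref{prop:admissible}, every model is a limit of elements of $\EE$. Hence so is $f$, and $S(f)\subset S$ by Proposition~\ref{prop:closed}.

Suppose that $t\in S$ and $D(t,2\rho)\cap S(f)=\emptyset$. For infinitely many $n$ we have $|f(c_n)-t|<\rho$, so a branch of $f^{-1}$ on $D(f(c_n),\rho)$ takes $f(c_n)$ to $c_n$. By Koebe's theorem its image contains $D(c_n,n\rho|c_n|/4)$. These discs exhaust the plane, so $f$ is bounded, which is a contradiction.
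\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:runge}]
Let $\gamma_j\colon\D\to W_j$ be conformal. For $\rho_j<1$ close to $1$, the function $z\mapsto g_j(\gamma_j(\gamma_j^{-1}(z)/\rho_j))$ is basic on $\gamma_j(D(0,\rho_j))$ and close to $g_j$ on $K_j$. So we may assume that the $W_j$ are analytic discs with pairwise disjoint closures. Add to this family small discs centred at points $c_n\to\infty$, keeping the closures disjoint. On the disc about $c_n$, prescribe the constant $t_n$, with a tolerance so small that Cauchy's estimate gives~\eqref{eqn:flat}.

Exhaust $\C$ by analytic discs $\Delta_1\Subset\Delta_2\Subset\cdots$ whose boundaries avoid every $\overline{W_j}$, with $W_0\subset\Delta_1$. (Take the union of a large closed disc with those $\overline{W_j}$ that meet it, fill in the holes, and use a nearby level curve of the exterior Riemann map.) By Proposition~\ref{prop:extend}, we can successively choose models $F_n$ on $\Delta_n$ that approximate $F_{n-1}$ on $\Delta_{n-1}$, and $g_j$ on those $W_j$ that lie in $\Delta_n$ but not in $\Delta_{n-1}$. If the errors decrease sufficiently fast, then $F_n$ converges to an entire function that meets all the tolerances. Proposition~\ref{prop:limit} completes the proof.
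\end{proof}

We shall need an estimate of Rippon~\cite[Theorem~1]{Rip}: if $U$ is an invariant Baker domain of a transcendental meromorphic function $f$, and $K\subset U$ is compact, then there is $C>1$ such that
\begin{equation}\label{eqn:rippon}
 |f^n(z')|\leq C|f^n(z)|\qquad\text{for all } z,z'\in K \text{ and all sufficiently large } n.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:wandering}]
Both conditions are necessary by~\cite{EL92}.

Suppose first that $S$ is unbounded. Choose $s_j\in S$ such that $s_{j+1}/s_j\to\infty$ and the discs $D(s_j,2)$ are disjoint. By Theorem~\ref{thm:runge}, there is $f$ with $S(f)=S$ and $f(D(s_j,1))\subset D(s_{j+1},1)$ for all $j$. So $s_0$ lies in a Fatou component on which $f^n\to\infty$. If this component were eventually periodic of period $p$, then~\eqref{eqn:rippon}, applied to $f^p$, would bound $|s_{j+p}/s_j|$ for infinitely many $j$. Hence it is a wandering domain.

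Now suppose that $S$ is infinite and $S\subset D(0,R)$. Let $s$ be an accumulation point of $S$, and let $V$ be the unbounded component of $\C\setminus S$. Put
\[ \Delta_n=D(0,R+n)\qquad\text{and}\qquad \An_n=\Delta_{n+1}\setminus\overline{\Delta_n}\subset V. \]
The idea is to make the orbit of $s$ escape through the annuli $\An_n$. A small disc $C_n$ about a singular value $s_n$ near $s$ follows this orbit for $n$ steps, and is then collapsed onto a neighbourhood of $s_{n+1}$.

We shall choose closed discs $C_n$, centred at points $s_n\in S$ with $|s_n-s|<1/n$, and points $c_n\in\An_n$. Consider the following conditions on a holomorphic function $G$. They include the requirement that the iterates involved are defined.
\begin{itemize}
\item[$(\mathrm A_n)$] $(G^n)'(s)\neq0$, and $\diam G^i(C_n)<1/n$ for $0\leq i\leq n$. There are open round discs $D\ni G^n(s)$ and $D'\supset G^n(C_n)$ whose closures are disjoint subsets of $\An_n$.
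\item[$(\mathrm B_n)$] $G^n(C_n)\subset\An_n$, $G^{n+1}(C_n)\subset\operatorname{int}C_{n+1}$, and $\diam G^i(C_n)<1/n$ for $0\leq i\leq n$. Moreover, \eqref{eqn:flat} holds with $G$ in place of $f$.
\end{itemize}
Each condition persists under perturbations of $G$ that are small on a suitable compact set. Observe also that, if $G^n(s)\in\An_n$ and $(G^n)'(s)\neq0$, then $C_n$ can be chosen so that $(\mathrm A_n)$ holds. Indeed, we may take $s_n\in S\setminus\{s\}$ sufficiently close to $s$, and then $C_n$ sufficiently small. This is where we use that $S$ is infinite.

We construct models $F_n$ on $\Delta_n$ that satisfy $(\mathrm A_n)$, and $(\mathrm B_k)$ for all $k<n$. Let $F_1\colon\Delta_1\to V$ be a universal covering with $F_1(s)\in\An_1$, and choose $C_1$ by the observation above.

Given $F_n$, take $D$ and $D'$ from $(\mathrm A_n)$. Choose a disc $D''\Subset\An_n\setminus(\overline D\cup\overline{D'})$, and let $c_n$ be its centre. Define $G=F_n$ on $\Delta_n$, and let $G\colon D\to V$ be a universal covering that takes $F_n^n(s)$ into $\An_{n+1}$. By the observation, we can choose $s_{n+1}$ and $C_{n+1}$ so that $G$ satisfies $(\mathrm A_{n+1})$. Having done so, set
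\[ G\equiv s_{n+1}\ \text{ on } D'\qquad\text{and}\qquad G\equiv t_n\ \text{ on } D''. \]
Then $G$ also satisfies $(\mathrm B_1),\dots,(\mathrm B_n)$. By Proposition~\ref{prop:extend}, there is a model $F_{n+1}$ on $\Delta_{n+1}$ with the same properties, as close to $G$ as we wish.

If the errors decrease sufficiently fast, then $F_n$ converges to an entire function $f$ that satisfies every $(\mathrm B_n)$. By Proposition~\ref{prop:limit}, $f$ is transcendental and $S(f)=S$. Since $\diam f^m(C_1)\to0$ as $m\to\infty$, the point $s_1$ is in the Fatou set. Its orbit visits every $C_n$ and every $\An_n$, and so accumulates both at $s$ and at $\infty$. In an eventually periodic Fatou component of an entire function, every orbit is bounded or tends to $\infty$. Hence $s_1$ belongs to a wandering domain.
\end{proof}

\section{Proof of Theorem~\ref{thm:obstruction}}

Let $f$ and $(r_n)$ be as in the theorem, and suppose that $f$ has an invariant Baker domain $U$. In this section, let $\An_n=\{r_n<|w|<r_{n+1}\}$. We consider only large $n$, so that $\An_n\cap S(f)=\emptyset$ and $f(0)\notin\overline{\An_n}$.

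\begin{prop}\label{prop:branches}
There is $M>0$ such that, for large $n$, there is a single-valued branch $\theta_n\colon\An_n\to\C\setminus\{0\}$ of $f^{-1}$ with
\begin{equation}\label{eqn:comparable}
 \bigl|\log|\theta_n(w)/w|\bigr|\leq M\qquad\text{for } er_n\leq|w|\leq r_{n+1}/e.
\end{equation}
\end{prop}
\begin{proof}
Let $\Gamma\colon[0,\infty)\to U$ be a piecewise smooth curve with $\Gamma(t+1)=f(\Gamma(t))$. By~\eqref{eqn:rippon} and Cauchy's estimate, $(f^k)'/f^k$ is uniformly bounded on $\Gamma([0,1])$ for large $k$. So, after an initial piece is discarded, $\Gamma$ has a continuous logarithm $\gamma$ with $|\gamma(t+1)-\gamma(t)|\leq B$ for some constant $B$.

Choose an open interval $I$ on which $t\mapsto\gamma(t+1)$ crosses the strip $\Sigma=\exp^{-1}(\An_n)$ from one side to the other. There is a holomorphic map $\chi\colon\Sigma\to\C\setminus\{0\}$ with $f\circ\chi=\exp$, and a branch $G$ of $\log\chi$, such that $G(\gamma(t+1))=\gamma(t)$ on $I$. Thus $|G(\omega)-\omega|\leq B$ on a curve that crosses $\Sigma$.

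The map $\chi$ is a covering onto its image, with deck group $2\pi i d\Z$ for some integer $d\geq0$. Suppose that $d\neq1$. Then $\chi$ is injective on every disc of radius $2\pi$ in $\Sigma$. As $\chi$ omits $0$, Koebe's theorem gives $|G'|\leq2/\pi$ on the substrip of points at distance more than $2\pi$ from $\partial\Sigma$. Any two points $\omega,\omega'$ of our curve in this substrip then satisfy
\[ |\omega-\omega'|-2B\leq|G(\omega)-G(\omega')|\leq\tfrac2\pi|\omega-\omega'|. \]
This is impossible when $\Sigma$ is wide enough. Hence $d=1$, and $\chi=\theta_n\circ\exp$ for a branch $\theta_n$ of $f^{-1}$. By Koebe's theorem again, $|G'|\leq4$ at distance at least $1$ from $\partial\Sigma$. So~\eqref{eqn:comparable} holds with $M=B+4\pi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:obstruction}]
The mean of $\log|\theta_n(w)/w|$ over the circle $\{|w|=r\}$ is an affine function of $\log r$ with integer slope. By~\eqref{eqn:comparable}, the slope is zero for large $n$. So the image of this circle under $\theta_n$ winds once around $0$, and the mean is a constant $\beta_n\in[-M,M]$.

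Call $n$ \emph{regular} if $\theta_{n-1}$ and $\theta_n$ extend to a single holomorphic function on $\{r_{n-1}<|w|<r_{n+1}\}$. In this case $\beta_n=\beta_{n-1}$. We claim that there is $\eta>0$ such that
\begin{equation}\label{eqn:drift}
 \beta_n-\beta_{n-1}\geq\eta\qquad\text{for all large $n$ that are not regular.}
\end{equation}

Otherwise there is a sequence of non-regular indices along which $\beta_n-\beta_{n-1}$ has a non-positive limit. We pass to further subsequences as needed. By~\eqref{eqn:comparable}, the univalent functions
\[ \theta_n^-(w)=\theta_{n-1}(r_nw)/r_n\qquad\text{and}\qquad\theta_n^+(w)=\theta_n(r_nw)/r_n \]
converge to univalent functions $\theta^-(w)=aw+O(w^2)$ on $\D\setminus\{0\}$ and $\theta^+(w)=bw+O(1)$ on $\{|w|>1\}$. These have disjoint images, and $0<|b|\leq|a|$ by assumption. On the other hand, the area formulae give
\[ \pi|a|^2\leq\operatorname{area}\theta^-(\D\setminus\{0\})\leq\operatorname{area}\bigl(\C\setminus\theta^+(\{|w|>1\})\bigr)\leq\pi|b|^2. \]
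So equality holds throughout, which forces $\theta^-(w)=aw$ and $\theta^+(w)=bw$, with $|a|=|b|$.

Let $Z_n=\{w\in\partial\D\colon r_nw\in S(f)\}$; if this is empty, let $Z_n=\{1\}$. By the separation hypothesis, we may assume that each arc of $\partial\D\setminus Z_n$ converges to a non-degenerate arc. Take a small disc $N$ centred at an interior point of such a limiting arc. Then $\theta_n^-$ continues from $N\cap\D$ to a univalent inverse branch of $f_n(z)=f(r_nz)/r_n$ on $N$. By normality, these continuations tend to $aw$ on all of $N$. Near a given point of $N\setminus\overline\D$, their values therefore lie in the image of $\theta_n^+$ when $n$ is large. Applying $f_n$, we see that they agree with $\theta_n^+$ there.

By the monodromy theorem, $\theta_n^-$ and $\theta_n^+$ thus match across every arc of $\partial\D\setminus Z_n$. The resulting function is injective, so it extends meromorphically to $Z_n$. It has no zeros, since $f(0)\notin\overline{\An_n}$. By the argument principle, it has no poles either. So $n$ is regular, and this contradiction proves~\eqref{eqn:drift}.

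Since $(\beta_n)$ is bounded, all large $n$ are regular. So there is a univalent branch of $f^{-1}$ on a punctured neighbourhood of $\infty$, and by~\eqref{eqn:comparable} its image is again such a neighbourhood. Then $f$ is injective near $\infty$, which is absurd.
\end{proof}

\section{Quasiconformal surgery and proof of Theorem~\ref{thm:baker}}

Conditions~\eqref{eqn:annuli} and~\eqref{eqn:pairs} are invariant under quasiconformal homeomorphisms of $\C$, by quasisymmetry. The first is necessary in (a) by~\cite{Bar}. If the second fails, then the large points of $S$ belong to a sequence $(s_n)$ with $s_{n+1}/s_n\to\infty$, and Theorem~\ref{thm:obstruction} applies. It remains to construct the functions. We begin with an entire function whose Baker domain survives bounded perturbations.

\begin{prop}[An entire model]\label{prop:entiremodel}
There are an entire function $f_0$ omitting $0$, a sector $\Sigma$ about the positive real axis, and numbers $\rho_n>0$ with $3\leq\rho_{n+1}/\rho_n\leq8$, with the following properties.
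\begin{enumerate}[(1)]
\item\label{item:sing} $S(f_0)=Z:=\{0\}\cup\{\pm i\rho_n\colon n\geq1\}$, and all non-zero points of $Z$ are critical values.
\item\label{item:robust} $f_0(z)\to\infty$ as $z\to\infty$ in $\Sigma$. If $f$ is entire and $f(z)=f_0(z+O(1))$ as $z\to\infty$ in some sector about the positive real axis, then $f$ has an invariant Fatou component in which $f^n\to\infty$.
\item\label{item:small} Let $N$ be a bounded Jordan domain that contains $v=-i\rho_1$, with $\overline N\cap Z=\{v\}$. Then $f_0^{-1}(N)$ has components of arbitrarily small diameter on which $f_0$ has degree two.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\mu\in(3,4)$ satisfy $\mu=1+2\log\mu$, and let $g(z)=ze^{z^2}/\mu$. This function has fixed points $0$ and $x=\sqrt{\log\mu}$, with multipliers $1/\mu$ and $\mu$. Its only finite asymptotic value is $0$. Its critical points have the orbits $(\pm iy_n)_{n\geq 0}$, where $y_0=1/\sqrt2$ and $y_{n+1}=y_ne^{-y_n^2}/\mu$. Consider the Poincar\'e function
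\[ L(z)=\lim_{k\to\infty}g^k(x-z/\mu^k),\qquad L(\mu z)=g(L(z)). \]
It omits $0$, and hence takes every other value. By Proposition~\ref{prop:closed} and the functional equation, $S(L)=\{0\}\cup\{\pm iy_n\colon n\geq1\}$, and the non-zero points are critical values. So $f_0=c/L$ satisfies~\ref{item:sing} for any $c>0$, with $\rho_n=c/y_n$.

Let $\sigma$ be the K\oe nigs function of $g$ at $0$, so that $\sigma\circ g=\sigma/\mu$ and $\sigma'(0)=1$. The function $L$ maps $(0,\infty)$ into $(0,x)$ with negative derivative, and $\sigma,\sigma'>0$ on $(0,x)$. Hence $M=1/(\sigma\circ L)$ satisfies $M(\mu z)=\mu M(z)$, is holomorphic on a sector $\Sigma$ about the positive real axis, and restricts to an increasing diffeomorphism of this axis. If $\Sigma$ is narrow enough, then $|M(z)|$ is comparable to $|z|$, the derivative $M'$ is bounded, and $f_0=cM+O(1)$ as $z\to\infty$ in $\Sigma$.

In the coordinate $\log z/\log\mu$, the map $cM$ is the lift of an analytic circle diffeomorphism. Choose $c$ so that its translation number is $\tau=(\sqrt5-1)/2$, and put $\nu=\mu^\tau>1$. By Herman's theorem~\cite{Her79}, this diffeomorphism is analytically conjugate to a rotation. So there is a conformal map $H$ of a sector $\{|\arg z|<3\beta\}$ that preserves the positive axis and satisfies
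\[ H(\mu z)=\mu H(z)\qquad\text{and}\qquad cM(H(z))=H(\nu z). \]
Let $f$ be as in~\ref{item:robust}. After decreasing $\beta$, we have $H^{-1}(f(H(z)))=\nu z+O(1)$ for $|\arg z|\leq2\beta$ and large $|z|$. So orbits of this map that start in $W=\{|\arg z|<\beta,\ |z|>R\}$, with $R$ large, grow geometrically and change their argument by less than $\beta$ in total. Thus $f^n\to\infty$ uniformly on the domain $H(W)$, which meets its own image. This proves~\ref{item:robust}.

For~\ref{item:small}, let $N_1$ be the component of $\{z\colon c/g(z)\in N\}$ containing $iy_0$. It is a bounded Jordan domain on which $g$ has degree two, and $\overline{N_1}\cap S(L)=\emptyset$. By Koebe's theorems, every component $Y$ of $L^{-1}(N_1)$ has area comparable to $(\diam Y)^2$, and contains exactly one solution of $L=iy_0$. The functional equation shows that $\log L$ is not a polynomial, so $L$ has infinite order. As $L$ omits $0$, Borel's theorem implies that the number of these solutions in $D(0,r)$ is not $O(r^2)$. Hence the diameters of the components $Y$ are not bounded below. The sets $\mu Y$ are the required components of $f_0^{-1}(N)$.
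\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:baker}(a)]
Let $S$ satisfy~\eqref{eqn:annuli}. After a translation, $S$ contains $0$ and a sequence whose consecutive moduli have ratios in a compact subset of $(1,\infty)$. Any two such sequences are related by a quasiconformal map fixing $0$: interpolate affinely in logarithmic coordinates. The set $Z\setminus\{0\}$ becomes such a sequence when imaginary parts are doubled in the upper half-plane. So we may assume that $Z\subset S$, and it suffices to find $f$ with $S(f)=S$.

Let $(t_n)$ be a finite or infinite sequence that is dense in $S\setminus Z$. Choose $N_n$ as in~\ref{item:small} with $t_n\in N_n$, and a quasiconformal map $\phi_n$ with $\phi_n(v)=t_n$ that is the identity outside a compact subset of $N_n$. The components in~\ref{item:small} tend to $\infty$ as their diameters tend to $0$. So we can successively choose arbitrarily small such components $Y_n$ of $f_0^{-1}(N_n)$, tending to $\infty$, whose closures avoid each other, the sector $\Sigma$, and one fixed critical point over $v$.

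Let $F$ equal $\phi_n\circ f_0$ on each $Y_n$, and $f_0$ elsewhere. Let $F_n$ be the quasiregular map obtained by making only the first $n$ of these changes. Let $\Xi_n(z)=z+O(1/z)$ be the quasiconformal map for which $f_n=F_n\circ\Xi_n^{-1}$ is entire. As $F_n=f_0$ outside a compact set, there are no new asymptotic values, and $S(f_n)\subset S$.

The map $\Xi_n\circ\Xi_{n-1}^{-1}$ is conformal outside $\Xi_{n-1}(\overline{Y_n})$. If this set lies in a disc of radius $d$, then the map moves no point by more than $3d$, whatever its dilatation; this follows from Koebe's theorem and the maximum principle. Both $\Xi_{n-1}$ and its inverse are uniformly continuous. So we can choose $Y_n$ so small that
\[ |\Xi_n-\Xi_{n-1}|<2^{-n}\qquad\text{and}\qquad|\Xi_n^{-1}-\Xi_{n-1}^{-1}|<2^{-n} \]
on $\C$. Then $\Xi_n$ converges to a homeomorphism $\Xi$ with $|\Xi(z)-z|\leq1$, and $f=F\circ\Xi^{-1}=\lim f_n$ is entire. It omits $0$, so it is transcendental and $0\in S(f)$. All $t_n$ and all non-zero points of $Z$ are critical values of $f$. By Proposition~\ref{prop:closed}, $S(f)=S$, and by~\ref{item:robust}, $f$ has an invariant Baker domain.
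\end{proof}

For (b), we follow~\cite{Rem} and insert poles into a linear map. If the pairs of singular values provided by~\eqref{eqn:pairs} are not close together, then the individual changes are not small, and we use a Siegel disc to control their compositions.

\begin{proof}[Proof of Theorem~\ref{thm:baker}(b)]
By~\eqref{eqn:pairs}, there are $a_n\neq b_n$ in $S$ with $a_n\to\infty$ and $b_n/a_n\to\kappa\in\C\setminus\{0\}$. We may assume that $|a_0|$ and the ratios $|a_{n+1}/a_n|$ are as large, and the convergence as fast, as we wish.

\emph{Quadratic maps.} We first choose quadratic rational maps $q_n$, and univalent maps $\phi_n(\zeta)=\zeta+O(1/\zeta)$ on $\{|\zeta|>1\}$, such that
\[ q_n\circ\phi_n=\phi_{n+1} \]
and the critical values $v_n,v_n'$ of $q_n$ have modulus at most $2$.

If $\kappa=1$, define $e_n\neq0$ by $(100+2e_n)/(100-2e_n)=b_n/a_n$. We may assume that $|e_n|\leq4^{-n-2}$. Let $q_n(z)=z+e_n^2/z$ and $\phi_0=\operatorname{id}$, so that $v_n=-2e_n$ and $v_n'=2e_n$. By induction $|\phi_n|>1/2$, and hence each $\phi_n$ is univalent.

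If $\kappa\neq1$, let $q$ be a quadratic rational map with a Siegel fixed point at $\infty$. After an affine conjugation, there is a univalent map $\phi(\zeta)=\zeta+O(1/\zeta)$ on $\{|\zeta|>1\}$ that omits the critical values of $q$ and satisfies $q(\phi(\zeta))=\phi(\lambda\zeta)$, where $|\lambda|=1$. Put
\[ \phi_n(\zeta)=\lambda^{-n}\phi(\lambda^n\zeta)\qquad\text{and}\qquad q_n(z)=\lambda^{-n-1}q(\lambda^nz). \]
Omitted values of $\phi$ have modulus at most $2$, as required. In this case $|v_n-v_n'|$ is a positive constant.

Let $H_n$ be the closed Jordan domain bounded by $\phi_n(\{|\zeta|=4\})$. For $|\zeta|\geq4$, the area theorem gives $|\phi_n(\zeta)-\zeta|\leq1/3$ and $|\phi_n'(\zeta)-1|\leq1/9$. Therefore
\[ \Phi_n(\zeta)=\zeta+\max\bigl(0,(10-|\zeta|)/6\bigr)\cdot(\phi_n(\zeta)-\zeta) \]
defines uniformly bi-Lipschitz maps from $\{|\zeta|>4\}$ onto $\C\setminus H_n$. Let $h_n$ equal $q_n$ on $H_n$ and $\Phi_{n+1}\circ\Phi_n^{-1}$ elsewhere. Then $h_n$ is quasiregular of degree two, with uniformly bounded dilatation and critical values $v_n,v_n'$. It is the identity on $\{|z|\geq10\}$.

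\emph{A quasiregular map.} Let $T_j(\zeta)=4^j(1+\zeta/100)$ and $D_j=T_j(D(0,10))$ for $j\geq0$. Define $j_n$ by $4^{j_n+1}\leq|a_n|<4^{j_n+2}$, and set
\[ F(z)=\begin{cases} T_{j_n+1}\bigl(h_n(T_{j_n}^{-1}(z))\bigr)&\text{if } z\in D_{j_n}\text{ for some } n,\\ 4z&\text{otherwise.}\end{cases} \]
The domain
\[ \Omega=\{|z|>1/2\}\setminus\bigcup_{j\geq 0}T_j\bigl(\overline{D(0,4)}\bigr) \]
is invariant under $z\mapsto4z$. Define $\Phi$ on $\Omega$ by $\Phi=T_j\circ\Phi_{n(j)}\circ T_j^{-1}$ on $\Omega\cap D_j$, where $n(j)=\#\{n\colon j_n<j\}$, and as the identity elsewhere. Then $\Phi$ is a quasiconformal map onto a domain $U_0$, and
\begin{equation}\label{eqn:conj}
 F(\Phi(z))=\Phi(4z)\qquad\text{for } z\in\Omega.
\end{equation}

The critical values of $F$ are $a_n'=T_{j_n+1}(v_n)$ and $b_n'=T_{j_n+1}(v_n')$. After division by $a_n$, the points $a_n,b_n,a_n',b_n'$ lie in a fixed compact subset of $\C\setminus\{0\}$. If $\kappa\neq1$, each of the two rescaled pairs is uniformly separated. If $\kappa=1$, then $b_n'/a_n'=b_n/a_n$. In both cases, we can move $a_n$ to $a_n'$ and $b_n$ to $b_n'$ by maps of uniformly bounded dilatation, supported in disjoint annuli of fixed modulus. (For $\kappa=1$, take these maps to be linear near $a_n$.) Replacing $S$ by a quasiconformal image, we may thus assume that all critical values of $F$ belong to $S$.

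\emph{The remaining singular values.} Choose $t_n\neq t_n'$ in $S$, both of modulus $o(4^{j_n})$, such that every point of $S$ is a subsequential limit of $(t_n)$. The map
\[ J_n(z)=z+\frac{(t_n-t_n')^2/16}{z-(t_n+t_n')/2} \]
has critical values $t_n$ and $t_n'$. Write $R_n=4^{j_n}$. Let $\tilde J_n$ agree with $J_n$ for $|z|\leq3R_n/2$ and with the identity for $|z|\geq2R_n$, and interpolate linearly along radii in between. For large $n$, the interpolation is $2$-quasiconformal and takes values in $\{6R_n/5<|z|<3R_n\}\subset U_0$.

The disc $D(0,3R_n)$ is disjoint from $D_{j_n+1}$. Since $h_n$ has degree two, some domain $Y_n\subset T_{j_n}(H_n)$ is mapped conformally onto this disc by $F$. For all large $n$, replace $F$ on $Y_n$ by $\tilde J_n\circ F$. This does not affect~\eqref{eqn:conj}. The finite critical values of $F$ now form a dense subset of $S$. There are no finite asymptotic values, because $F(z)=4z$ on the circles $\{|z|=2\cdot4^j\}$.

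\emph{Straightening.} The map $F$ is quasiregular, and its Beltrami coefficient vanishes almost everywhere outside $F^{-1}(U_0)$. By~\eqref{eqn:conj}, the image of the standard conformal structure under $\Phi$ is an $F$-invariant structure on $U_0$. Pull it back to the iterated preimages of $U_0$, and use the standard structure elsewhere. The result is invariant. It has bounded dilatation, since only the last step of an orbit before it enters $U_0$ can fail to be conformal.

By the measurable Riemann mapping theorem, there is a quasiconformal map $\psi\colon\C\to\C$ such that $f=\psi\circ F\circ\psi^{-1}$ is meromorphic. It has infinitely many poles, so it is transcendental, and $S(f)=\psi(S)$. By~\eqref{eqn:conj}, the domain $\psi(U_0)$ lies in an invariant Baker domain of $f$.
\end{proof}

\begin{thebibliography}{BFJK20}

\bibitem[AIM09]{AIM} K.~Astala, T.~Iwaniec and G.~Martin, \emph{Elliptic partial differential equations and quasiconformal mappings in the plane}, Princeton University Press, 2009.

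\bibitem[BKL92]{BKL} I.~N. Baker, J.~Kotus and Y.~L\"u, \emph{Iterates of meromorphic functions IV: Critically finite functions}, Results Math. \textbf{22} (1992), 651--656.

\bibitem[BFJK20]{BFJK} K.~Bara\'nski, N.~Fagella, X.~Jarque and B.~Karpi\'nska, \emph{Fatou components and singularities of meromorphic functions}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{150} (2020), 633--654.

\bibitem[Bar01]{Bar} D.~Bargmann, \emph{Normal families of covering maps}, J. Anal. Math. \textbf{85} (2001), 291--306.

\bibitem[Bel79]{Bel} G.~V. Belyi, \emph{On Galois extensions of a maximal cyclotomic field}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{43} (1979), 267--276.

\bibitem[Ber93]{Ber93} W.~Bergweiler, \emph{Iteration of meromorphic functions}, Bull. Amer. Math. Soc. \textbf{29} (1993), 151--188.

\bibitem[Ber95]{Ber95} W.~Bergweiler, \emph{Invariant domains and singularities}, Math. Proc. Cambridge Philos. Soc. \textbf{117} (1995), 525--532.

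\bibitem[Bis15]{Bis15} C.~J. Bishop, \emph{Constructing entire functions by quasiconformal folding}, Acta Math. \textbf{214} (2015), 1--60.

\bibitem[Bis17]{Bis17} C.~J. Bishop, \emph{Models for the Speiser class}, Proc. Lond. Math. Soc. \textbf{114} (2017), 765--797.

\bibitem[BL19]{BL19} C.~J. Bishop and K.~Lazebnik, \emph{Prescribing the postsingular dynamics of meromorphic functions}, Math. Ann. \textbf{375} (2019), 1761--1782.

\bibitem[BL24]{BL24} C.~J. Bishop and K.~Lazebnik, \emph{A geometric approach to polynomial and rational approximation}, Int. Math. Res. Not. (2024).

\bibitem[DPU26]{DPU} K.~Drach, L.~Pardo-Sim\'on and B.~U\v{c}akar, \emph{Bounded-orbit wandering domains do not exist}, arXiv:2609.30103.

\bibitem[EL87]{EL87} A.~Eremenko and M.~Lyubich, \emph{Examples of entire functions with pathological dynamics}, J. London Math. Soc. \textbf{36} (1987), 458--468.

\bibitem[EL92]{EL92} A.~Eremenko and M.~Lyubich, \emph{Dynamical properties of some classes of entire functions}, Ann. Inst. Fourier \textbf{42} (1992), 989--1020.

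\bibitem[GK86]{GK} L.~R. Goldberg and L.~Keen, \emph{A finiteness theorem for a dynamical class of entire functions}, Ergodic Theory Dynam. Systems \textbf{6} (1986), 183--192.

\bibitem[Hej74]{Hej} D.~A. Hejhal, \emph{Universal covering maps for variable regions}, Math. Z. \textbf{137} (1974), 7--20.

\bibitem[Her79]{Her79} M.~R. Herman, \emph{Sur la conjugaison diff\'erentiable des diff\'eomorphismes du cercle \`a des rotations}, Publ. Math. IH\'ES \textbf{49} (1979), 5--233.

\bibitem[Her85]{Her85} M.~R. Herman, \emph{Are there critical points on the boundaries of singular domains?}, Comm. Math. Phys. \textbf{99} (1985), 593--612.

\bibitem[LY19]{LY} K.~Lindsey and M.~Younsi, \emph{Fekete polynomials and shapes of Julia sets}, Trans. Amer. Math. Soc. \textbf{371} (2019), 8489--8511.

\bibitem[MS20]{MS} D.~Mart\'i-Pete and M.~Shishikura, \emph{Wandering domains for entire functions of finite order in the Eremenko--Lyubich class}, Proc. Lond. Math. Soc. \textbf{120} (2020), 155--191.

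\bibitem[MR13]{MR} H.~Mihaljevi\'c-Brandt and L.~Rempe-Gillen, \emph{Absence of wandering domains for some real entire functions with bounded singular sets}, Math. Ann. \textbf{357} (2013), 1577--1604.

\bibitem[PRW26]{PRW} N.~Prochorov, L.~Rempe and J.~Waterman, \emph{Absence of bounded-orbit wandering domains}, arXiv:2609.28279.

\bibitem[Ran95]{Ran} T.~Ransford, \emph{Potential theory in the complex plane}, Cambridge University Press, 1995.

\bibitem[Rem20]{Rem} L.~Rempe, \emph{Singular orbits and Baker domains}, arXiv:2009.07020.

\bibitem[Rip06]{Rip} P.~J. Rippon, \emph{Baker domains of meromorphic functions}, Ergodic Theory Dynam. Systems \textbf{26} (2006), 1225--1233.

\bibitem[RS99]{RS99} P.~J. Rippon and G.~M. Stallard, \emph{Iteration of a class of hyperbolic meromorphic functions}, Proc. Amer. Math. Soc. \textbf{127} (1999), 3251--3258.

\bibitem[RS06]{RS06} P.~J. Rippon and G.~M. Stallard, \emph{Singularities of meromorphic functions with Baker domains}, Math. Proc. Cambridge Philos. Soc. \textbf{141} (2006), 371--382.

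\bibitem[Sul85]{Sul} D.~Sullivan, \emph{Quasiconformal homeomorphisms and dynamics I. Solution of the Fatou--Julia problem on wandering domains}, Ann. of Math. \textbf{122} (1985), 401--418.

\bibitem[Ye26]{Ye} Z.~Ye, \emph{Hyperbolic area methods in meromorphic dynamics and elliptic polynomial skew products}, arXiv:2609.30067.

\end{thebibliography}

\end{document}
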